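# Covers of the integers without small primes in the moduli, and the forms $x^m-2^n$ and $x^m-F_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(s)$ be the largest prime $p$ for which $\mathbb Z$ has a finite cover by residue classes whose moduli exceed one, have no prime factor below $p$, and occur at most $s$ times each. The Erdős–Selfridge conjecture says that $P(1)=2$, and Hough and Nielsen proved that $P(1)\le3$. We determine the behaviour for large $s$:
$$P(s)=s+\frac{s\log\log s}{\log s}+O\Big(\frac s{\log s}\Big).$$
We also show that a conjecture of Z.-W. Sun on the forms $x^m-2^n$ and $x^m-F_n$ fails for all sufficiently divisible $m$, unless $2^n-1$ (respectively $F_n$) has more than $e^{\sqrt{\log n}}$ primitive prime divisors for infinitely many $n$.

*Keywords*: Cover of the integers, odd covering problem, multiplicity, local lemma, primitive prime divisor.

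*2020 Mathematics Subject Classification*: Primary 11B25; Secondary 05D40, 11A07, 11B39.

## 1. Introduction

Write $a(n)$ for the residue class $a+n\mathbb Z$. Throughout the paper
$$A=\{a_i(n_i)\}_{i=1}^k\tag{1.1}$$
is a finite system with all $n_i>1$. It is a *cover* if the union of its members is $\mathbb Z$. Its *multiplicity* is the largest number of times that one modulus occurs. The letters $p,q,r$ denote primes.

Erdős [E] used a cover to find an arithmetic progression of odd numbers not of the form $2^n+p$. To treat $m$th powers in the same way, one looks for covers whose moduli are prime to $m$. Wu and Sun [WS] built a cover with odd moduli and multiplicity $6$. They deduced that, if $\gcd(m,15015)=1$, then $x^m-2^n$ has at least two distinct prime factors for all $n\ge0$ and all $x$ in a suitable progression. This settled a conjecture of Chen [C] for those $m$. General $m$ leads to the following question: how often must a modulus be repeated if the moduli are to avoid all small primes?

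Let $P(s)$ be the supremum, over all covers of multiplicity at most $s$, of the least prime dividing $n_1\cdots n_k$. The odd covering conjecture of Erdős and Selfridge is the assertion $P(1)=2$. Hough's solution [H] of the minimum modulus problem shows that $P(1)$ is finite, and Hough and Nielsen [HN] obtained $P(1)\le3$. Balister, Bollobás, Morris, Sahasrabudhe and Tiba introduced the distortion method [BBMST1] and proved the conjecture for squarefree moduli [BBMST2]. Recently Dai, Li, Li and Yi [DLLY] showed that in any counterexample the least common multiple of the moduli is divisible by $45$.

For general $s$, Klein, Koukoulopoulos and Lemieux [KKL] bounded the least modulus, and hence $P(s)$, by $\exp(c\log^2(s+1)/\log\log(s+2))$. The second moment form of the distortion method gives $P(s)=O(s^2)$. In the other direction, the $p$ classes modulo $p$ show that $P(s)\ge(1+o(1))s$. We know of no linear upper bound in the literature. Our main result is the following.

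**Theorem 1.1.** *Let $s$ be sufficiently large. Every cover of $\mathbb Z$ of multiplicity at most $s$ has a modulus divisible by a prime smaller than*
$$s+\frac{s}{\log s}(\log\log s+110).$$

The second term is also of the right size, including its coefficient.

**Theorem 1.2.** *Let $s$ be sufficiently large. There is a cover of $\mathbb Z$ of multiplicity at most $s$ in which each modulus is a prime or a product of two distinct primes, and all these primes exceed*
$$s+\frac{s}{\log s}(\log\log s-4).$$

Together the two theorems give
$$P(s)=s+\frac{s\log\log s}{\log s}+O\Big(\frac s{\log s}\Big).\tag{1.2}$$

*Remark* 1.1. (a) Let $p$ be the least prime dividing a modulus of a cover. If the classes are pairwise disjoint, the multiplicity is at least $p$, by a theorem of Znám [Z] and Newman [N]. By (1.2), without any disjointness the multiplicity is still at least
$$p-\frac{p\log\log p}{\log p}-O\Big(\frac p{\log p}\Big),$$
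and this is best possible apart from the implied constant.

(b) Our argument needs $s$ to be large. It does not settle the Erdős–Selfridge conjecture itself.

We return to powers. Let $F_n$ be the $n$th Fibonacci number. Sun [WS, Conjecture 1.1] conjectured that for each $m\ge1$ there is a class $b^m(d)$, with $b$ odd and $d$ even, such that $x-2^n$ has at least two distinct prime divisors for all $x\in b^m(d)$ and all $n\ge0$. He made the same conjecture for $x-F_n$, without the parity conditions. Our third theorem indicates that both statements are false. Recall that a prime divisor of $v_n$ is *primitive* if it divides none of $v_1,\ldots,v_{n-1}$.

**Theorem 1.3.** *Let $(u_n,v_n)$ be either $(2^n,2^n-1)$ or $(F_n,F_n)$. Assume that*

(H) *for all large $n$, the number $v_n$ has at most $e^{\sqrt{\log n}}$ primitive prime divisors.*

*Then there is a positive integer $m_0$ with the following property. Let $m,b,d$ be positive integers with $m_0\mid m$, where $b$ is odd in the case $u_n=2^n$. Then there is an $n\ge1$ such that $x-u_n$ is prime for infinitely many $x\in b^m(d)$.*

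*Remark* 1.2. Theorems 1.1 and 1.2 are unconditional, but (H) is unproved. A typical integer of the size of $v_n$ has about $\log n$ prime factors, whereas (H) allows more than any power of $\log n$. Remark 4.1 shows that the conclusion for $2^n$ itself implies a nontrivial bound on the number of primitive prime divisors.

Theorem 1.1 is proved in Section 2, the cover of Theorem 1.2 is built in Section 3, and Section 4 contains the proof of Theorem 1.3.

## 2. Proof of Theorem 1.1

As in [H] and [HN], we choose an uncovered residue at random, in stages. The difficulty is that the residues chosen at the primes near $s$ must leave room at every one of the larger primes, and there are too many of these for a union bound with second moments. We therefore impose these requirements during the first stage, as additional constraints in a local lemma. In that lemma a prime is charged only for the part of each constraint in which it appears.

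For $Q=\prod_p p^{e_p}$ we identify $\mathbb Z/Q\mathbb Z$ with $\prod_{p\mid Q}\mathbb Z/p^{e_p}\mathbb Z$. A *class* in this set is a residue class whose modulus divides $Q$; the modulus $1$ is allowed here.

The first lemma is a form of the partial resampling criterion of Harris and Srinivasan [HS]. We give a direct proof.

**Lemma 2.1.** *Let $\mu=\prod_{p\mid Q}\mu_p$ be a product probability measure on $\mathbb Z/Q\mathbb Z$, and let $\lambda_p\ge1$ for $p\mid Q$. For a class $E$ of modulus $n$ put*
$$\lambda(E)=\mu(E)\prod_{p\mid n}\lambda_p.$$
*For $j$ in a finite set $J$, let $g_j=\sum_Ec_{j,E}\mathbf 1_E$, where $E$ runs over the classes and $c_{j,E}\ge0$. Put $\gamma_j=\sum_Ec_{j,E}\lambda(E)$, and let $\gamma_{j,p}$ be the part of this sum in which $p$ divides the modulus of $E$. Suppose that all $\gamma_j<1$ and that*
$$\sum_{j\in J}\frac{\gamma_{j,p}}{1-\gamma_j}\le\lambda_p-1\qquad\text{for every }p\mid Q.\tag{2.1}$$
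*Then there is a probability measure $\nu$ such that $\nu(E)\le\lambda(E)$ for every class $E$, and such that every $x$ in its support satisfies $\mu(\{x\})>0$ and $g_j(x)<1$ for all $j\in J$.*

*Proof.* Let $V$ be the set of primes dividing $Q$. For $S\subseteq V$, let $g_j^S$ be the part of $g_j$ in which the modulus of $E$ has all its prime factors in $S$. For $I\subseteq J$ put
$$f_I^S=\prod_{j\in I}\max\{0,1-g_j^S\},\qquad Z(S,I)=\int f_I^S\,d\mu.$$
The function $f_I^S$ depends only on the coordinates in $S$, and it does not increase when $S$ is enlarged. We prove by induction on $|S|$ that
$$Z(S\setminus\{p\},I)\le\lambda_pZ(S,I)\qquad(p\in S,\ I\subseteq J).\tag{2.2}$$
There is nothing to prove for $S=\emptyset$.

Suppose that (2.2) is known for all subsets of a set $T$. Let $E$ be a class whose modulus has all its prime factors in $T$, and let $T'$ be $T$ with these primes removed. Since $f_I^T\le f_I^{T'}$ and $f_I^{T'}$ is independent of $E$, we have
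$$\int_Ef_I^T\,d\mu\le\mu(E)Z(T',I)\le\lambda(E)Z(T,I).\tag{2.3}$$
For $j\in I$ we have $f_I^T\ge(1-g_j^T)f_{I\setminus\{j\}}^T$. Hence (2.3) yields
$$Z(T,I)\ge(1-\gamma_j)Z(T,I\setminus\{j\}).\tag{2.4}$$

Now let $S=T\cup\{p\}$ with $p\notin T$. Changing one factor at a time, we obtain
$$f_I^T-f_I^S\le\sum_{j\in I}(g_j^S-g_j^T)f_{I\setminus\{j\}}^T.$$
Each class $E$ occurring in $g_j^S-g_j^T$ has modulus divisible by $p$. Integrate first over the $p$-coordinate, and apply (2.3) to the part of $E$ prime to $p$. This gives
$$\int_Ef^T_{I\setminus\{j\}}\,d\mu\le\frac{\lambda(E)}{\lambda_p}Z(T,I\setminus\{j\}).$$
By (2.4) and (2.1),
$$Z(T,I)-Z(S,I)\le\frac1{\lambda_p}\sum_{j\in I}\frac{\gamma_{j,p}}{1-\gamma_j}Z(T,I)\le\Big(1-\frac1{\lambda_p}\Big)Z(T,I).$$
This is (2.2), and the induction is complete.

Thus (2.3) and (2.4) hold for $T=V$. By (2.4), $Z(V,J)\ge\prod_j(1-\gamma_j)>0$. By (2.3), the measure $\nu=f_J^V\mu/Z(V,J)$ has the required properties. ∎

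The second lemma is the distortion method of [BBMST1], with parameter $1/2$. The exponents $\varepsilon_q$ in it will be needed in Section 4.

**Lemma 2.2.** *Let $Q$ be a common multiple of the moduli in (1.1), and let $Q_0$ be the part of $Q$ composed of primes at most $z$. Let $x_0$ be a random residue modulo $Q_0$. For each $q\mid Q$ with $q>z$, let $\mu_q$ be a probability measure on $\mathbb Z/q^{e_q}\mathbb Z$. Suppose that a nonnegative multiplicative function $w$ satisfies*
$$\mathbb P(x_0\in a(n))\le w(n)\quad(n\mid Q_0),\qquad2\mu_q(a(q^j))\le w(q^j)\quad(1\le j\le e_q)$$
*for all $a$. Suppose also that each modulus $n$ with largest prime factor $q>z$ occurs at most $T_qn^{\varepsilon_q}$ times, where $\varepsilon_q\ge0$.*

*Then $x_0$ extends to a random residue $x$ modulo $Q$, with each new coordinate in the support of $\mu_q$, such that the probability that $x\in a_i(n_i)$ for some $n_i\nmid Q_0$ is at most*
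$$\sum_{\substack{q\mid Q\\q>z}}T_q^2\Big(\sum_{j\ge1}q^{j\varepsilon_q}w(q^j)\Big)^2\prod_{\substack{p\mid Q\\p<q}}\Big(1+\sum_{j\ge1}(2j+1)p^{2j\varepsilon_q}w(p^j)\Big).\tag{2.5}$$

*Proof.* Choose the new coordinates in increasing order of $q$. Given the earlier coordinates, call a value of the $q$-coordinate bad if it puts $x$ in a member of (1.1) whose modulus has largest prime factor $q$. Let $\alpha_q$ be the $\mu_q$-measure of the bad values. If $\alpha_q\le1/2$, sample from $\mu_q$ conditioned on avoiding them. Otherwise sample from $\mu_q$.

In both cases the conditional distribution is at most $2\mu_q$. Hence $\mathbb P(x\in a(n))\le w(n)$ for all $n\mid Q$.

A bad value can be chosen only if $2\alpha_q>1$, an event of probability at most $\mathbb E(2\alpha_q)^2$. Write the moduli with largest prime factor $q$ as $n_i=d_iq^{j_i}$, where $q\nmid d_i$. Then
$$2\alpha_q\le\sum_iw(q^{j_i})\mathbf 1_{a_i(d_i)}(x).$$
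Two classes with moduli $d,d'$ are disjoint or meet in a class modulo their least common multiple $[d,d']$. Therefore
$$\mathbb E(2\alpha_q)^2\le T_q^2\Big(\sum_{j\ge1}q^{j\varepsilon_q}w(q^j)\Big)^2\sum_{d,d'}(dd')^{\varepsilon_q}w([d,d']),$$
where $d,d'$ run over the divisors of $Q$ composed of primes below $q$. Now $dd'\le[d,d']^2$, and exactly $2j+1$ pairs of exponents have maximum $j$. Summing over $q$ gives (2.5). ∎

*Proof of Theorem 1.1.* Put
$$\Lambda=\frac s{\log s},\qquad y=s+\Lambda(\log\log s+110).$$
Suppose that (1.1) has multiplicity at most $s$ and that all prime factors of $Q=[n_1,\ldots,n_k]$ are at least $y$. We shall find an uncovered residue. All estimates are for $s\to\infty$ and are uniform in the system.

Let $Q_1$ be the part of $Q$ composed of primes at most $100s$, and let $Q_2$ be the part composed of primes in $(100s,s^3]$. For $p\mid Q_1$ put $\sigma_p=p-y+\Lambda$, so that $\sigma_p\ge\Lambda$. Define $w$ multiplicatively, on the integers composed of primes dividing $Q$, by
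$$w(p^j)=\frac{p-1}{\sigma_p\,p^j}\quad(p\mid Q_1),\qquad w(p^j)=\frac2{p^j}\quad(p>100s).$$
For $p\mid Q_1$ we have
$$\sum_{j\ge1}w(p^j)=\frac1{\sigma_p},\qquad\sum_{j\ge1}(2j+1)w(p^j)=\frac{3p-1}{(p-1)\sigma_p}\le\frac4{\sigma_p}.\tag{2.6}$$

We use the prime number theorem in the form
$$\pi(t)=\operatorname{li}(t)+O(t/\log^4t).\tag{2.7}$$
By partial summation,
$$W:=\sum_{p\mid Q_1}\frac1{\sigma_p}\le\int_y^{100s}\frac{dt}{(t-y+\Lambda)\log t}+O\Big(\frac1{\log^3s}\Big)\le\frac{\log\log s+\log100+o(1)}{\log s}.\tag{2.8}$$
In particular $W=o(1)$ and $sW^2=o(\Lambda)$.

**Step 2.1.** *The residue modulo $Q_1$.*

For $p\mid Q_1$, let $\mu_p$ be uniform on the residues modulo $p^{e_p}$ lying in no member of $A$ whose modulus is a power of $p$. These residues form a proportion at least $1-s/(p-1)$ of all residues. Set
$$\lambda_p=\frac{p-1-s}{\sigma_p}.$$
Then $\lambda(E)\le w(n)$ for each class $E$ of modulus $n\mid Q_1$, and
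$$\sigma_p(\lambda_p-1)=\Lambda(\log\log s+109)-1.\tag{2.9}$$
We apply Lemma 2.1 modulo $Q_1$ with two families of functions $g_j$.

The first family consists of the indicator functions of those $a_i(n_i)$ for which $n_i\mid Q_1$ and $n_i$ is not a prime power. Each of them has $\gamma_j\le\Lambda^{-2}$. By (2.6) and (2.8), their contribution to the left side of (2.1) is at most
$$\frac{s(e^W-1)}{(1-\Lambda^{-2})\sigma_p}\le\frac{\Lambda(\log\log s+5)}{\sigma_p}.\tag{2.10}$$

The second family has one member for each prime $q\mid Q_2$. When $n_i\mid Q_1Q_2$, write $n_i=n_i'n_i''$ with $n_i'\mid Q_1$ and $n_i''\mid Q_2$. Put
$$L_q=\sum_{i:\ q\mid n_i,\ n_i\mid Q_1Q_2}w(n_i'')\mathbf 1_{a_i(n_i')},\qquad g_q=4L_q^2.$$
Expanding the square expresses $g_q$ as a nonnegative combination of indicator functions of classes.

For a fixed $d\mid Q_1$, the coefficients in $L_q$ with $n_i'=d$ have sum at most
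$$\frac{2s}{q-1}\prod_{100s<r\le s^3}\Big(1+\frac2{r-1}\Big)\le\frac{20s}q,$$
because the product is $9+o(1)$ by Mertens' theorem. By (2.6), the sum of $w([d,d'])$ over $d,d'\mid Q_1$ is at most $e^{4W}$. The part with $p\mid[d,d']$ is at most $4e^{4W}/\sigma_p$. Since $e^{4W}\le5/4$ and $q>100s$, it follows that
$$\gamma_q\le\frac{2000s^2}{q^2}\le\frac15,\qquad\gamma_{q,p}\le\frac{8000s^2}{q^2\sigma_p}.$$
Thus the second family contributes to the left side of (2.1) at most
$$\frac{10^4s^2}{\sigma_p}\sum_{q>100s}\frac1{q^2}=\frac{10^4s^2}{\sigma_p}\cdot\frac{1+o(1)}{100s\log s}\le\frac{101\Lambda}{\sigma_p}.\tag{2.11}$$

By (2.9)–(2.11), condition (2.1) holds. Lemma 2.1 provides a random residue $x_1$ modulo $Q_1$ such that:

- $x_1$ lies in no $a_i(n_i)$ with $n_i\mid Q_1$;
- $L_q(x_1)<1/2$ for every $q\mid Q_2$;
- $\mathbb P(x_1\in a(n))\le w(n)$ for all $a$ and all $n\mid Q_1$.

**Step 2.2.** *The residue modulo $Q_2$.*

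Fix $x_1$. Apply Lemma 2.1 modulo $Q_2$, with the uniform measure and $\lambda_q=2$. As functions $g_j$ take the indicator functions of the classes $a_i(n_i'')$ for which
$$n_i\mid Q_1Q_2,\qquad n_i''>1,\qquad x_1\in a_i(n_i').$$
Each has $\gamma_j=w(n_i'')\le1/2$, and $\sum_j\gamma_{j,q}=L_q(x_1)<1/2$. So (2.1) holds.

We may therefore extend $x_1$ to a random residue $x_0$ modulo $Q_0=Q_1Q_2$ which lies in no $a_i(n_i)$ with $n_i\mid Q_0$. Multiplying the probability bounds from the two steps, we get $\mathbb P(x_0\in a(n))\le w(n)$ for all $n\mid Q_0$.

**Step 2.3.** *The remaining primes.*

Apply Lemma 2.2 with $z=s^3$, uniform measures $\mu_q$, $T_q=s$ and $\varepsilon_q=0$. The probability that the resulting residue is covered is at most
$$\sum_{q>s^3}\frac{4s^2e^{4W}}{(q-1)^2}\prod_{100s<p<q}\Big(1+\frac8{p-1}\Big)\ll s^2\sum_{q>s^3}\frac{\log^8q}{q^2}=o(1).$$
Hence $A$ is not a cover when $s$ is large. ∎

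## 3. Proving Theorem 1.2 by a construction

Once only $t$ residues modulo $q$ remain uncovered, $t$ classes modulo $pq$ dispose of a whole residue class modulo $p$. We use this repeatedly, going down through the primes. The construction is an arithmetic counterpart of the star decomposition in the density Turán problem (see [CN]).

*Proof of Theorem 1.2.* Put
$$H=\frac s{\log s}(\log\log s-4),\qquad\ell=\frac s{\log4s},\qquad N=\lfloor\log s\rfloor,$$
and let $y_i=s+H+i\ell$ for $0\le i\le N$. For large $s$ we have $H>0$ and $y_N\le3s$. By (2.7), the number of primes in each interval $(y_{i-1},y_i]$ is at least
$$\frac\ell{\log3s}-O\Big(\frac s{\log^4s}\Big)\ge\frac\ell{\log4s}=\frac{\ell^2}s.\tag{3.1}$$

We treat the primes in $(y_0,y_N]$ in decreasing order; all primes below are taken from this interval. For each prime $q$ already treated we keep a nonempty set $B_q$ of residues modulo $q$, which contains the residue of every integer not yet covered.

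At the prime $p$, first select $s$ residues modulo $p$ and add the corresponding classes to the system. Then, for each $q>p$, select $\lfloor s/|B_q|\rfloor$ further residues $a$ modulo $p$, and add all the classes
$$a(p)\cap b(q)\qquad(b\in B_q).$$
The modulus $pq$ is used at most $s$ times. Every integer having a selected residue modulo $p$ is now covered. If all residues modulo $p$ become selected during this process, we stop, and we have the desired cover. Otherwise let $B_p$ be the set of unselected residues.

Suppose that the process never stops. Then for every $p$,
$$|B_p|=p-s-\sum_{q>p}\Big\lfloor\frac s{|B_q|}\Big\rfloor>0.$$
Define
$$h_i=\frac1\ell\Big(y_i-s-\sum_{q>y_i}\Big\lfloor\frac s{|B_q|}\Big\rfloor\Big)\qquad(0\le i\le N).$$
For $p\in(y_{i-1},y_i]$ we have $0<|B_p|\le\ell h_i$. So $h_i>0$ for $i\ge1$, and (3.1) gives
$$h_i-h_{i-1}\ge1+\frac\ell s\Big\lfloor\frac s{\ell h_i}\Big\rfloor\ge1+\frac1{h_i}-\frac1N.\tag{3.2}$$
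For $i\ge2$ we have $h_{i-1}>0$, and (3.2) then forces $h_i>1$.

Let $G(h)=h-\log(h+3)$. Then $0<G'(h)<1$ for $h\ge-1$. For $h\ge1$,
$$G(h)-G\Big(h-1-\frac1h\Big)=1+\frac1h-\log\Big(1+\frac{1+1/h}{h+2-1/h}\Big)\ge1,$$
since the fraction inside the logarithm is at most $1/h$. Combining this with (3.2), we obtain
$$G(h_i)-G(h_{i-1})\ge1-\frac1N\qquad(2\le i\le N).$$
As $G(h_1)>G(0)=-\log3$, summation yields
$$G(h_N)>N-2-\log3.$$
On the other hand $h_N=N+H/\ell$, and $H/\ell=\log\log s-4+o(1)$. Hence
$$G(h_N)\le N+\frac H\ell-\log\log s=N-4+o(1).$$
Since $2+\log3<4$, this is a contradiction for large $s$. Therefore the process stops. ∎

## 4. Proof of Theorem 1.3

For a prime $r$, let $\rho(r)$ be the least $n\ge1$ with $r\mid v_n$; in the case $u_n=2^n$ we exclude $r=2$. It is classical that $r\mid v_n$ if and only if $\rho(r)\mid n$, and that $4\rho(r)$ is a period of the Fibonacci sequence modulo $r$ in the case $v_n=F_n$.

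**Lemma 4.1.** *If $\rho(r)>5$ and $c\in\mathbb Z$, then the $n\ge0$ with $u_n\equiv c\pmod r$ lie in at most four classes modulo $\rho(r)$.*

*Proof.* For $u_n=2^n$ one class suffices. For $u_n=F_n$ we have $r\ne2,5$. Let $\alpha,\beta\in\mathbb F_{r^2}$ be the roots of $X^2-X-1$, so that $\rho(r)$ is the order of $\alpha/\beta$. If $F_n\equiv c\pmod r$, then $\alpha^n$ is a root of
$$X^2-c(\alpha-\beta)X-(-1)^n.$$
Thus $(\alpha/\beta)^n=(-1)^n\alpha^{2n}$ takes at most two values for each parity of $n$. ∎

Put $n_0=1$ if $u_n=2^n$. If $u_n=F_n$, put $n_0=3$ when $b$ is odd and $n_0=13$ when $b$ is even.

**Lemma 4.2.** *Let $3600\mid Q$, and let $n\ge3$ satisfy*
$$n\equiv n_0\pmod{3600},\qquad n\not\equiv0,\pm1,\pm2\pmod p\quad(p\mid Q,\ p\ge7).\tag{4.1}$$
*Then $b^m-u_n$ is odd, and $u_n\not\equiv0,1\pmod r$ for every odd prime $r$ with $\rho(r)\mid Q$.*

*Proof.* The parity assertion is clear for $2^n$. For $F_n$ it holds because $F_n$ is even exactly when $3\mid n$.

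If $u_n=2^n$, then (4.1) gives $\gcd(n,Q)=1$. Since $\rho(r)>1$, we have $\rho(r)\nmid n$, as required.

Let $u_n=F_n$, and suppose that $F_n\equiv0$ or $1\pmod r$. By the Gelin–Cesàro identity,
$$F_n(F_n^4-1)=F_{n-2}F_{n-1}F_nF_{n+1}F_{n+2}.$$
Hence $\rho(r)\mid n+i$ for some $|i|\le2$. By (4.1), $\rho(r)$ has no prime factor above $5$, and $n+i$ is divisible by none of $8,9,25$. So $\rho(r)\mid60$, and $4\rho(r)\mid3600$.

It follows that $F_{n_0}\equiv0$ or $1\pmod r$. This is impossible for $F_3=2$. For $F_{13}=233$ it forces $r=233$ or $r=29$. But $\rho(233)=13$ and $\rho(29)=14$ do not divide $60$. ∎

*Proof of Theorem 1.3.* We first choose $m_0$. Let $w$ be the multiplicative function with $w(p^j)=50/p^j$, and put
$$T_q=4q^{1/4},\qquad\varepsilon_q=\frac1{\log q}.$$
The inequality between the arithmetic and geometric means gives
$$4e^{\sqrt{\log t}}\le T_qt^{\varepsilon_q}\qquad(t\ge1).\tag{4.2}$$

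For $p<q$ and $q>e^4$ we have $p^{2\varepsilon_q}\le\min\{e^2,\sqrt p\}$. Therefore, with absolute implied constants,
$$\sum_{j\ge1}(2j+1)p^{2j\varepsilon_q}w(p^j)\ll\frac1p,\qquad\sum_{j\ge1}q^{j\varepsilon_q}w(q^j)\ll\frac1q.$$
The term belonging to $q$ in (2.5) is thus $O(q^{-3/2}\log^Cq)$ for an absolute constant $C$. Fix $z>e^4$ so large that (2.5) is less than $1/3$ for every $Q$.

The series $\sum4e^{\sqrt{\log t}}w(t)$, taken over the positive integers $t$ with no prime factor above $z$, converges. Fix $Y\ge5$ such that its terms with $t>Y$ have sum less than $1/3$, and such that the bound in (H) holds for all indices above $Y$. Only finitely many primes have $\rho(r)\le Y$, so we may put
$$m_0=\prod_{\rho(r)\le Y}(r-1).$$

Now let $m,b,d$ be as in the theorem. Let $Q$ be a common multiple of $3600$ and of the numbers $\rho(r)$ for the odd primes $r\mid d$. For each such $r$ with $\rho(r)>Y$, take the classes supplied by Lemma 4.1 with $c=b^m$. They form a system $A$ whose moduli exceed $Y$. By (H), a modulus $t$ occurs in $A$ at most $4e^{\sqrt{\log t}}$ times.

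For $p\mid Q$, let $\mu_p$ be uniform on the residues modulo $p^{e_p}$ permitted by (4.1). These form a proportion at least $1/25$ of all residues, so $2\mu_p(a(p^j))\le w(p^j)$. Choose $x_0$ according to the product of the $\mu_p$ with $p\le z$, and extend it to $x$ by Lemma 2.2, which applies in view of (4.2).

By the choice of $Y$, the classes of $A$ whose moduli have no prime factor above $z$ contain $x$ with total probability less than $1/3$. By the choice of $z$, the probability that $x$ lies in one of the other classes is also less than $1/3$. Hence some $n\ge3$ satisfies (4.1) and lies in no class of $A$.

For this $n$, the number $b^m-u_n$ is odd by Lemma 4.2. Let $r$ be an odd prime dividing $d$.

- If $\rho(r)>Y$, then $r\nmid b^m-u_n$ by the definition of $A$.
- If $\rho(r)\le Y$, then $r-1\mid m$, so $b^m\equiv0$ or $1\pmod r$. Lemma 4.2 gives $r\nmid b^m-u_n$.

Thus $\gcd(b^m-u_n,d)=1$. By Dirichlet's theorem, $x-u_n$ is prime for infinitely many $x\in b^m(d)$. ∎

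*Remark* 4.1. Let $q\nmid m$ be an odd prime, and let $t_j$ be the number of primitive prime divisors of $2^{q^j}-1$. Suppose that $\sum_{j\ge1}t_jq^{-j}>1$. Choosing disjoint classes greedily, we get a cover $\{a_i(n_i)\}$ by powers of $q$ in which $q^j$ occurs at most $t_j$ times.

Take distinct primes $r_i\mid2^{n_i}-1$ and integers $c_i\ge0$ with $mc_i\equiv a_i\pmod{n_i}$. Choose an odd $b>0$ with $b\equiv2^{c_i}\pmod{r_i}$ for all $i$. Then every $b^m-2^n$ has a factor in common with $d=2\prod_ir_i$.

So the conclusion of Theorem 1.3 for $2^n$ implies that $\sum_jt_jq^{-j}\le1$ for all large primes $q$. The elementary bound $t_j\le q^j/(j\log q)$ does not even show that this series converges.
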